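\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\pa}{{\uparrow\uparrow}}
\newcommand{\an}{{\uparrow\downarrow}}
\begin{document}

\title{Isotropic representations and sharp spectral bounds for the noncommutative harmonic oscillator in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all matrices $\Theta$ and $B$ of coordinate and momentum noncommutativity for which the $N$-dimensional harmonic oscillator has an isotropic representation without tuning of its mass. Besides copies of the plane there is exactly one further family, in dimension $4k$. There $\Theta$ and $B$ do not commute, and the effective magnetic field is weaker than $\Theta+B$. For arbitrary $\Theta$ and $B$ we determine, at every temperature, the exact extremes of the partition function over the relative orientation of the two matrices.
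\end{abstract}

\maketitle

\section{Introduction}

Noncommuting coordinates appear in the low energy description of strings in a background field \cite{sw}, and they have led to a large literature on noncommutative field theory \cite{dn}. Exact results in field theory are rare, so much of the intuition comes from quantum mechanics, and above all from the harmonic oscillator. On the plane, with coordinate noncommutativity $\theta$ and momentum noncommutativity $b$, the oscillator was solved in \cite{nair}. It has two phases, separated by the critical point $\theta b=1$ \cite{nair,bellucci}. Smailagic and Spallucci \cite{ss2} showed that for $\theta b<1$ it is an ordinary isotropic oscillator of frequency $\frac12\sqrt{4+(\theta-b)^2}$, whose angular momentum is coupled to a magnetic field $\theta+b$. They called this the isotropic representation, and the same picture is still used in current work \cite{lattice}.

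In $N$ dimensions the two parameters become antisymmetric matrices $\Theta$ and $B$, which need not commute when $N\ge3$. The system can always be reduced to an anisotropic oscillator, whose frequencies are eigenvalues of a $2N\times2N$ matrix \cite{hs,jm}. Much less is known about the magnetic picture. In three dimensions it holds to first order in the parameters \cite{ds}, and an isotropic representation was found for $\Theta=B$ \cite{ss3}. Dadi\'c, Jonke and Meljanac \cite{djm} derived the cubic equation for arbitrary orientation, and a condition on its roots for equivalence with an oscillator in a magnetic field. Kakuhata and Nakamura \cite{kn} gave an exact map to canonical coordinates in any dimension, but treated the misaligned oscillator perturbatively. Apart from tuned cases, the exact magnetic descriptions known to us require space to split into decoupled planes.

In this paper we shall keep $N$, $\Theta$ and $B$ arbitrary. Our first result is a classification. An isotropic representation exists either for finitely many values of the mass, or for all of them. The second case occurs exactly when $\Theta^2$, $B^2$ and $\Theta B+B\Theta$ are multiples of the identity. These conditions are automatic on the plane, which explains the result of \cite{ss2}. They also have solutions in dimension $4k$ for which no plane decouples, and we shall construct the corresponding representation explicitly.

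Our second result covers all $\Theta$ and $B$, whether or not they admit such a representation. When $B$ is rotated relative to $\Theta$, the partition function is smallest in the antiparallel position. It is largest in the parallel position, except in an explicit band of parameters where some orientation makes it diverge. Finally, we shall bound from below, with an optimal constant, the zero-point energy produced by the commutator $[\Theta,B]$.

\section{Canonical coordinates}

We consider $N\ge2$ coordinates and momenta which satisfy, with $\hbar=1$,
\begin{equation}
[x_k,x_j]=i\,\Theta_{kj},\qquad [p_k,p_j]=i\,B_{kj},\qquad [x_k,p_j]=i\,\delta_{kj},
\label{alg}
\end{equation}
where $\Theta$ and $B$ are real and antisymmetric. The Hamiltonian is
\begin{equation}
H_\mu=\frac12\left(\mu\,x^2+\frac{p^2}{\mu}\right).
\end{equation}
Here $\mu>0$ is the mass times the classical frequency, and the latter is the unit of energy. By a rescaling, $H_\mu$ is the same as $H\equiv H_1$ with parameters $(\mu\Theta,B/\mu)$. We set $\mu=1$ unless it is displayed.

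The commutators of $z=(x,p)$ form an antisymmetric matrix $\Lambda$. Conjugation by ${\rm diag}(1,-i)$ turns $i\Lambda$ into a Hermitian matrix $K$:
\begin{equation}
\Lambda=\begin{pmatrix}\Theta&1\\-1&B\end{pmatrix},\qquad
K=\begin{pmatrix}A&1\\1&C\end{pmatrix},\qquad A\equiv i\Theta,\quad C\equiv iB .
\label{K}
\end{equation}
We write the eigenvalues of $K$ as $\pm\Omega_j$, with $0\le\Omega_1\le\dots\le\Omega_N$. The Heisenberg equations read $\dot z=\Lambda z$, so the $\Omega_j$ are the normal frequencies in any linear coordinates. Canonical coordinates exist only if $\det\Lambda=\det(1+B\Theta)\neq0$, which we assume in this section. The orthogonal normal form of $\Lambda$ then gives the anisotropic representation \cite{hs,jm,djm}
\begin{equation}
H=\frac12\sum_j\Omega_j\,(Q_j^2+P_j^2).
\label{aniso}
\end{equation}
Let $n$ be the integer part of $N/2$. The eigenvalues of $A$ are $\pm\theta_i$ and those of $C$ are $\pm b_i$, with an extra zero when $N$ is odd. We order them as
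\begin{equation}
\theta_1\ge\dots\ge\theta_n\ge0,\qquad b_1\ge\dots\ge b_n\ge0 .
\label{moduli}
\end{equation}

Following \cite{ss2}, we express $x$ and $p$ through canonical variables $\alpha$ and $\beta$ as $x={\bf a}\alpha+{\bf b}\beta$ and $p={\bf c}\beta+{\bf d}\alpha$. The algebra (\ref{alg}) holds if the real matrices ${\bf a},{\bf b},{\bf c},{\bf d}$ obey
\begin{equation}
{\bf a}{\bf b}^T-{\bf b}{\bf a}^T=\Theta,\qquad
{\bf d}{\bf c}^T-{\bf c}{\bf d}^T=B,\qquad
{\bf a}{\bf c}^T-{\bf b}{\bf d}^T=1 .
\label{cond}
\end{equation}
By an {\it isotropic representation} we mean any solution of (\ref{cond}) for which
\begin{equation}
H=h_1\,\alpha^2+h_2\,\beta^2-\frac12\,\alpha\cdot F\beta ,
\label{iso}
\end{equation}
with numbers $h_1,h_2$ and an antisymmetric matrix $F$. No ansatz is imposed on the transformation, and it may depend on $\mu$.

Let us first translate (\ref{iso}) into a condition on the frequencies. A rescaling makes $h_1=h_2=\omega/2$. A rotation splits $F$ into planar blocks $f_i\,\epsilon$, where $\epsilon_{12}=-\epsilon_{21}=1$, and leaves one direction of frequency $\omega$ if $N$ is odd. In each plane we use, as in \cite{ss2}, the canonical substitution
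\begin{equation}
\alpha_1=\frac{Q_1+Q_2}{\sqrt2},\quad \beta_1=\frac{P_1+P_2}{\sqrt2},\quad
\alpha_2=\frac{P_1-P_2}{\sqrt2},\quad \beta_2=\frac{Q_2-Q_1}{\sqrt2}.
\label{plane}
\end{equation}
It produces two oscillators with frequencies $\omega\pm f_i/2$, which are positive because $H$ is. Conversely, (\ref{plane}) turns any two modes of (\ref{aniso}) with mean frequency $\omega$ into such a block. Thus an isotropic representation exists if and only if
\begin{equation}
\Omega_j+\Omega_{N+1-j}=2\omega\quad\text{for all }j,\qquad \omega\equiv\frac1N\sum_j\Omega_j .
\label{pair}
\end{equation}

We now solve (\ref{pair}) in terms of $\Theta$ and $B$. Suppose first that, for some numbers $\theta,b\ge0$ and $s$,
\begin{equation}
\Theta^2=-\theta^2,\qquad B^2=-b^2,\qquad \Theta B+B\Theta=-2s .
\label{cliff}
\end{equation}
With $\sigma\equiv2+\theta^2+b^2$ and $\delta\equiv(\theta^2-b^2)/2$ one has
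\begin{equation}
K^2-\frac\sigma2=\begin{pmatrix}\delta&A+C\\A+C&-\delta\end{pmatrix},\qquad (A+C)^2=\theta^2+b^2+2s .
\end{equation}
This matrix is traceless and its square is the number $\delta^2+\theta^2+b^2+2s$. Hence $K^2$ has two eigenvalues of equal multiplicity, possibly coincident, with sum $\sigma$ and product $1-2s+\theta^2b^2$. The frequencies are
\begin{equation}
\Omega_\pm=\frac12\left(\sqrt{\sigma+2\rho}\pm\sqrt{\sigma-2\rho}\right),\qquad
\rho\equiv\sqrt{1-2s+\theta^2b^2},
\label{Opm}
\end{equation}
and they satisfy (\ref{pair}). The form of (\ref{cliff}) survives the replacement $(\Theta,B)\to(\mu\Theta,B/\mu)$, so the representation exists for every $\mu$.

For the converse, suppose that (\ref{pair}) holds for infinitely many $\mu$. By Rellich's theorem \cite{kato}, the eigenvalues of a Hermitian matrix depending analytically on one real parameter can be labelled so as to be analytic. In our case none of them vanishes for $\mu>0$, so $N$ branches stay positive. The moments $\sum_j(\Omega_j-\omega)^l$ are therefore analytic, and also algebraic, functions of $\mu>0$. Such a function has finitely many zeros or vanishes identically. Condition (\ref{pair}) says that all odd moments vanish, so it must hold for every $\mu$.

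As $\mu\to\infty$, the matrix $K/\mu$ tends to $A\oplus0$, and
\begin{equation}
\frac1\mu\,(\Omega_1,\dots,\Omega_N)\longrightarrow(0,\dots,0,\theta_n,\dots,\theta_1).
\end{equation}
Then (\ref{pair}) forces all $\theta_i$ to be equal, and to vanish if $N$ is odd. This is the first relation in (\ref{cliff}). The limit $\mu\to0$ gives the second.

It follows that the symmetric matrix $\Theta B+B\Theta$ commutes with $\Theta$ and $B$. Each of its eigenspaces is invariant under both, and contributes the frequencies (\ref{Opm}) with its own value of $s$ and a common value of $\sigma$. When $\rho$ grows, $\Omega_-$ increases and $\Omega_+=(\sigma-\Omega_-^2)^{1/2}$ decreases. The intervals $[\Omega_-,\Omega_+]$ are thus nested, and (\ref{pair}) matches the two frequencies of the same eigenspace. Their sum $\sqrt{\sigma+2\rho}$ determines $s$. Hence there is only one eigenspace, which is the third relation.

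We have proved the following. {\it If $\Theta$ and $B$ satisfy (\ref{cliff}), then $H_\mu$ has an isotropic representation for every $\mu$. Otherwise it has one for at most finitely many $\mu$.}

The solutions of (\ref{cliff}) are easily listed. For odd $N$ there is only $\Theta=B=0$. In particular, the three-dimensional representation of \cite{ss3} belongs to an isolated value of the mass. If $N$ is even and $\Theta,B$ are linearly dependent, one gets $N/2$ copies of the planar model. If they are independent, their span contains two anticommuting matrices of square $-1$. These generate the quaternions, so that $N=4k$. Conversely, any two imaginary quaternions acting on $\mathbb R^{4k}$ satisfy (\ref{cliff}), with $s=\theta b\cos\varphi$ and $\varphi$ the angle between them. For $N=4$ this means that $\Theta$ and $B$ are both self-dual, or both anti-self-dual. When $\sin\varphi\ne0$ they do not commute and have no common invariant plane.

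Let us construct the transformation for this family. We use the square-root map of \cite{kn}, which becomes elementary under (\ref{cliff}). The matrix $q=1+B\Theta$ obeys $q+q^T=2(1-s)$ and $q^Tq=\rho^2$. Define
\begin{equation}
r\equiv\frac{\rho+q}{\sqrt{2(\rho+1-s)}},\qquad g\equiv1+r,\qquad
\gamma\equiv1+\rho+\sqrt{2(\rho+1-s)} .
\end{equation}
The denominator vanishes only for copies of the plane with $s=\theta b>1$, which are covered by (\ref{plane}). In all other cases
\begin{equation}
r^2=1+B\Theta,\qquad g^Tg=\gamma,\qquad gB=Bg^T .
\end{equation}
We choose
\begin{equation}
x=\alpha-\frac12\,\Theta\beta,\qquad p=\frac12\,g\beta+g^{-1}B\,\alpha .
\label{map}
\end{equation}
The first condition in (\ref{cond}) is immediate. The matrix ${\bf d}=g^{-1}B=B(g^T)^{-1}$ is antisymmetric, so the second reads $\frac12(g^{-1}Bg^T+B)=B$, which holds. Since $\Theta B=(r^T)^2-1=(r^T-1)g^T$, the left side of the third is $\frac12[g^T-(r^T-1)]=1$. Substitution of (\ref{map}) in $H_\mu$ gives (\ref{iso}), with
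\begin{equation}
h_1=\frac12\left(\mu+\frac{b^2}{\mu\gamma}\right),\qquad
h_2=\frac18\left(\mu\theta^2+\frac\gamma\mu\right),\qquad
F=\mu\,\Theta+\frac1\mu\,g^{-1}Bg .
\label{hF}
\end{equation}
One set of canonical coordinates therefore works for all masses. Notice that $B$ is rotated by the orthogonal matrix $g/\sqrt\gamma$ before it is added to $\Theta$.

We return to $\mu=1$. Comparison of the frequencies $\omega\pm f_i/2$ with (\ref{Opm}) shows that $F^2=-{\cal H}^2$, where
\begin{equation}
\omega=\frac12\sqrt{2+\theta^2+b^2+2\rho},\qquad
{\cal H}=\sqrt{2+\theta^2+b^2-2\rho}.
\label{wH}
\end{equation}
The spectrum is
\begin{equation}
E_{n_+n_-}=\omega\left(n_++n_-+\frac N2\right)+\frac{\cal H}{2}\,(n_+-n_-),
\end{equation}
where $n_+$ and $n_-$ each count the quanta in $N/2$ modes. Completing the square, one finds
\begin{equation}
H=h_2\left(\beta+\frac{F\alpha}{4h_2}\right)^2+\frac{\rho}{4h_2}\,\alpha^2 .
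\label{minimal}
\end{equation}
This is a charged particle in an isotropic trap of frequency $\sqrt\rho$ and a uniform magnetic field of cyclotron frequency ${\cal H}$.

For $s=\theta b<1$ one has $\rho=1-\theta b$, and (\ref{wH}) gives the frequency and the field $\theta+b$ of \cite{ss2}. When $[\Theta,B]\neq0$, instead, $\rho^2=(1-s)^2+\theta^2b^2\sin^2\varphi>(1-s)^2$. Then ${\cal H}^2$ is strictly smaller than the value $\theta^2+b^2+2s$ belonging to $\Theta+B$. Moreover $\rho$ never vanishes, so that any misalignment within this family removes the critical point.

\section{Bounds on the spectrum}

We now drop all conditions on $\Theta$ and $B$, including $\det\Lambda\ne0$. We fix the numbers (\ref{moduli}) and vary the relative orientation, $B\to OBO^T$ with $O\in O(N)$. Two orientations reduce to planar problems. They are the {\it parallel} ($\pa$) and the {\it antiparallel} ($\an$) one,
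\begin{equation}
\Theta=\bigoplus_i\theta_i\,\epsilon,\qquad B=\pm\bigoplus_i b_i\,\epsilon ,
\end{equation}
with a further zero block for odd $N$. Their frequencies are
\begin{equation}
\Omega^\pa=\left|\sqrt{1+\tfrac14(\theta_i-b_i)^2}\pm\tfrac12(\theta_i+b_i)\right|,\qquad
\Omega^\an=\sqrt{1+\tfrac14(\theta_i+b_i)^2}\pm\tfrac12(\theta_i-b_i),
\label{ref}
\end{equation}
together with the frequency $1$ for odd $N$. We arrange both lists in increasing order.

Let $a_1\le\dots\le a_N$ and $c_1\le\dots\le c_N$ be the eigenvalues of $A$ and $C$. The larger eigenvalue of (\ref{K}) with scalar entries $a,c$ is
\begin{equation}
\lambda(a,c)=\frac{a+c}2+\sqrt{1+\frac{(a-c)^2}4}
=\max_\phi\left(a\cos^2\phi+c\sin^2\phi+\sin2\phi\right).
\label{lam}
\end{equation}
It increases in both arguments. The antiparallel frequencies are the numbers $\lambda(a_j,c_{N+1-j})$, in some order. If $\theta_1b_1\le1$, then $\Omega^\pa_j=\lambda(a_j,c_j)$.

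We shall use four standard facts \cite{bhatia}, the first three of which concern Hermitian matrices.

(i) By the min-max principle, ordered eigenvalues increase with the matrix. Also, the $j$-th largest eigenvalue of a compression to a subspace is at most the $j$-th largest eigenvalue of the matrix.

(ii) The trace over a $k$-dimensional subspace lies between the sum of the $k$ smallest and the sum of the $k$ largest eigenvalues (Ky Fan).

(iii) For convex $f$, $\tr f(A-C)\ge\sum_jf(a_j-c_j)$ (Lidskii).

(iv) For square matrices, $|\tr(M_1\cdots M_l)|\le\sum_i s_i(M_1)\cdots s_i(M_l)$, where $s_1\ge s_2\ge\dots$ denote singular values.

The truncation and the intersection of subspaces used below are adapted from proofs of Lidskii's theorem by Li and Mathias \cite{lm} and by Wielandt \cite{wielandt}.

We begin with the lower bound on the frequencies. For the moment let $A$ and $C$ be any Hermitian matrices, and put
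\begin{equation}
D=\frac{A-C}2,\qquad W=\sqrt{1+D^2},\qquad
K_0=\begin{pmatrix}D&1\\1&-D\end{pmatrix},\qquad J_0=K_0\,(W^{-1}\oplus W^{-1}).
\label{J0}
\end{equation}
The matrix $J_0$ is Hermitian and traceless, with $J_0^2=1$ and $\tr(J_0K)=2\tr W$. Hence $(1+J_0)/2$ is a projector of rank $N$. By (ii) and (iii), the sum of the $N$ largest eigenvalues of $K$ is at least
\begin{equation}
\frac12\tr\left[(1+J_0)K\right]=\frac12\tr(A+C)+\tr W\ \ge\ \sum_{j=1}^N\lambda(a_j,c_j).
\label{total}
\end{equation}

Now fix $k$. Let $A'$ and $C'$ have the eigenvectors of $A$ and $C$, and the eigenvalues $\min(a_j,a_k)$ and $\min(c_j,c_k)$. Let $\Omega'_1\le\dots\le\Omega'_N$ be the $N$ largest eigenvalues of the corresponding matrix $K'$. Since $K'\le K$, we have $\Omega'_j\le\Omega_j$. Since $A'\le a_k$ and $C'\le c_k$, we also have $\Omega'_j\le\lambda(a_k,c_k)$. Applying (\ref{total}) to $K'$, we obtain
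\begin{equation}
\sum_{j\le k}\Omega_j\ \ge\ \sum_{j\le N}\Omega'_j-(N-k)\,\lambda(a_k,c_k)\ \ge\ \sum_{j\le k}\lambda(a_j,c_j).
\label{lower}
\end{equation}

For the upper bound, fix indices $i_1<\dots<i_k$. We shall show that every $N$-dimensional subspace ${\cal E}\subset\mathbb C^{2N}$ contains a $k$-dimensional subspace ${\cal X}$ on which
\begin{equation}
\tr_{\cal X}K\le\sum_{m=1}^k\lambda(a_{i_m},c_{N+1-i_m}).
\label{sub}
\end{equation}
Let ${\cal U}_i$ and ${\cal V}_i$ be spanned by the first $i$ eigenvectors of $A$ and of $C$, respectively. By compactness of the Grassmannians, it is enough to treat a dense set of subspaces ${\cal E}$. We may thus take ${\cal E}=\{(u,Gu)\}$, where $G$ is invertible and ${\cal U}_{i-1}\cap G^{-1}{\cal V}_{N+1-i}=\{0\}$ for all $i$. Counting dimensions gives nonzero vectors
\begin{equation}
u_i\in{\cal U}_i\cap G^{-1}{\cal V}_{N+1-i}.
\end{equation}
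They are independent, because $u_i\notin{\cal U}_{i-1}$. Let ${\cal Y}$ be the span of $u_{i_1},\dots,u_{i_k}$, and let ${\cal X}$ be the graph of $G$ over ${\cal Y}$.

The vectors $u_{i_1},\dots,u_{i_m}$ lie in ${\cal U}_{i_m}$. By the min-max principle, the $m$-th smallest eigenvalue of $A$ compressed to ${\cal Y}$ is at most $a_{i_m}$. Likewise $Gu_{i_m},\dots,Gu_{i_k}$ lie in ${\cal V}_{N+1-i_m}$. So the $m$-th largest eigenvalue of $C$ compressed to $G{\cal Y}$ is at most $c_{N+1-i_m}$.

The singular value decomposition provides orthonormal bases $y_m$ of ${\cal Y}$ and $w_m$ of $G{\cal Y}$, with $Gy_m=\tan\phi_m\,w_m$ and $\pi/2>\phi_1\ge\dots\ge\phi_k>0$. The vectors $(\cos\phi_m\,y_m,\sin\phi_m\,w_m)$ are an orthonormal basis of ${\cal X}$, and therefore
\begin{equation}
\tr_{\cal X}K=\sum_m\left[\cos^2\phi_m\,\langle y_m,Ay_m\rangle+\sin^2\phi_m\,\langle w_m,Cw_m\rangle
+\sin2\phi_m\,{\rm Re}\langle y_m,w_m\rangle\right].
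\end{equation}
The weights $\cos^2\phi_m$ increase with $m$, and the weights $\sin^2\phi_m$ decrease. Summation by parts and (ii), applied to the two compressions, give
\begin{equation}
\tr_{\cal X}K\le\sum_m\left[a_{i_m}\cos^2\phi_m+c_{N+1-i_m}\sin^2\phi_m+\sin2\phi_m\right].
\end{equation}
Together with (\ref{lam}) this proves (\ref{sub}).

Take for ${\cal E}$ the span of the eigenvectors of $K$ with eigenvalues $\Omega_1,\dots,\Omega_N$. By (ii), the left side of (\ref{sub}) is at least $\Omega_1+\dots+\Omega_k$. Choose the indices which make the right side smallest. With (\ref{lower}), we arrive at
\begin{equation}
\sum_{j\le k}\Omega_j^\pa\ \le\ \sum_{j\le k}\Omega_j\ \le\ \sum_{j\le k}\Omega_j^\an,\qquad k=1,\dots,N .
\label{major}
\end{equation}
{\it The right inequality holds for all $\Theta$ and $B$, and the left one whenever $\theta_1b_1\le1$.} The cases $k=1$ and $k=N$ are sharp bounds on the energy gap and on the zero-point energy $E_0=\frac12\sum_j\Omega_j$.

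Let us pass to the partition function at temperature $T$,
\begin{equation}
Z(T)=\prod_j\left[2\sinh\frac{\Omega_j}{2T}\right]^{-1},
\end{equation}
which we take to be infinite if $\Omega_1=0$. Suppose that $\xi_j$ and $\eta_j$ are increasing positive sequences, and that no partial sum of $\xi$ exceeds the corresponding one of $\eta$. For a smooth, increasing and concave function $f$, summation by parts yields
\begin{equation}
\sum_j\left[f(\xi_j)-f(\eta_j)\right]\le\sum_jf'(\eta_j)\,(\xi_j-\eta_j)\le0 .
\label{concave}
\end{equation}
The function $\ln\sinh(\Omega/2T)$ is of this kind. Thus $Z\ge Z^\an$ always, and $Z\le Z^\pa<\infty$ if $\theta_1b_1<1$.

A different argument is needed in the opposite regime, where $N=2n$ and $\theta_nb_n>1$. Compress $K$ to the direct sum of the positive eigenspaces of $A$ and $C$. The result is the $N\times N$ matrix
\begin{equation}
K_+(Y)=\begin{pmatrix}A_+&Y\\Y^\dagger&C_+\end{pmatrix},\qquad
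A_+={\rm diag}(\theta_i),\quad C_+={\rm diag}(b_i),\quad\|Y\|\le1 .
\end{equation}
It is positive definite because $\theta_nb_n>1$. By (i), its increasing eigenvalues $\nu_j$ satisfy $\nu_j\le\Omega_j$. For $Y=1$ they are exactly the $\Omega^\pa_j$. The trace does not depend on $Y$, so that $\sum_j\Omega_j\ge\sum_j\Omega_j^\pa$.

Next expand $\tr e^{-tK_+(Y)}$, for $t>0$, in the Dyson series in the off-diagonal part. Odd orders have zero trace. Each even order is an integral, with positive weight, of traces of products of $Y$, $Y^\dagger$ and factors $e^{-\tau A_+}$, $e^{-\tau C_+}$ with $\tau\ge0$. These exponentials are diagonal, with entries ordered in the same way, and $s_i(Y)\le1$. By (iv), each trace is bounded in modulus by its value at $Y=1$. Hence
\begin{equation}
\sum_je^{-t\Omega_j}\le\sum_je^{-t\nu_j}\le\sum_je^{-t\Omega^\pa_j}.
\end{equation}
Every term of the expansion
\begin{equation}
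\ln Z=-\frac1{2T}\sum_j\Omega_j+\sum_{l\ge1}\frac1l\sum_je^{-l\Omega_j/T}
\end{equation}
is then largest in the parallel position, and again $Z\le Z^\pa<\infty$.

There remains the {\it critical band}, where $\theta_1b_1\ge1$ and either $N$ is odd or $\theta_nb_n\le1$. For $N=2$ it is the point $\theta b=1$, at which $\Omega_1^\pa=0$. For $N\ge3$ consider the Pfaffian of $\Lambda$, normalized to $1$ at $\Theta=B=0$. If every plane is either parallel or antiparallel, it equals $\prod_i(1\mp\theta_ib_i)$, with the upper sign for the parallel planes.

For odd $N$, start with only the first plane parallel. Rotate $B$ through an angle $\pi$ in the plane spanned by one axis of the first block and the unpaired axis. For even $N$, start with only the first and last planes parallel, and rotate through $\pi$ in a plane spanned by one axis of each. In both cases the Pfaffian is nonpositive at the start. At the end all planes are antiparallel and it is positive. So it vanishes somewhere along the path.

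This settles all values of the parameters. {\it If $\theta_1b_1<1$, or if $N$ is even and $\theta_nb_n>1$, then for every orientation and every $T>0$}
\begin{equation}
Z^\an(T)\ \le\ Z(T)\ \le\ Z^\pa(T)\ <\ \infty ,
\label{Z}
\end{equation}
{\it and both bounds are attained. In all other cases the minimum of $Z(T)$ is still $Z^\an(T)$, while some orientation has $\Omega_1=0$ and $Z(T)=\infty$.}

\section{Discussion and conclusions}

One may ask how far the planar formula is from being exact. The matrix version of the frequency of \cite{ss2} is $W=[1-\frac14(\Theta-B)^2]^{1/2}$, the matrix in (\ref{J0}). It predicts $E_0=\frac12\tr W$, which is correct if $\Theta$ and $B$ commute and $\theta_1b_1<1$. We shall show that it fails whenever they do not commute.

Write $K=J|K|$, where $J$ is Hermitian, commutes with $K$, and has $J^2=1$. Since $\tr|K|=4E_0$,
\begin{equation}
\Delta\equiv4E_0-2\tr W=\tr|K|-\tr(J_0K)=\frac12\tr\left[\,|K|\,(J-J_0)^2\right].
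\end{equation}
Let $\|X\|_2^2=\tr X^\dagger X$. From $[K,J_0]=[K,J_0-J]$ and $K^2\le\Omega_N|K|$ we get
\begin{equation}
\|[K,J_0]\|_2^2\le4\,\|K(J-J_0)\|_2^2\le8\,\Omega_N\,\Delta .
\label{est1}
\end{equation}
On the other hand $K=K_0+M\oplus M$, with $M=(A+C)/2$, and $K_0$ commutes with $J_0$. Choose a basis in which $D={\rm diag}(\tan\chi_j)$, with $|\chi_j|<\pi/2$. The blocks of $J_0$ are then diagonal, with entries $\pm\sin\chi_j$ and $\cos\chi_j$, so that
\begin{align}
\|[K,J_0]\|_2^2&=8\sum_{j,l}|M_{jl}|^2\sin^2\frac{\chi_j-\chi_l}2
\ \ge\ 2\sum_{j,l}|M_{jl}|^2\sin^2(\chi_j-\chi_l)\nonumber\\
&=2\sum_{j,l}|[M,D]_{jl}|^2\cos^2\chi_j\cos^2\chi_l\ \ge\ \frac{\|[\Theta,B]\|_2^2}{2\,\|W\|^4}.
\label{est2}
\end{align}
In the last step we used $[M,D]=\frac12[\Theta,B]$. Furthermore $K_0=\frac12(K-\Pi K\Pi^{-1})$ with $\Pi=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which gives $\|W\|=\|K_0\|\le\Omega_N$. Combining (\ref{est1}) and (\ref{est2}), we find for all $\Theta$ and $B$
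\begin{equation}
E_0\ \ge\ \frac12\tr W+\frac{\|[\Theta,B]\|_2^2}{64\,\Omega_N^5}.
\label{gap}
\end{equation}
By (i), $\Omega_N$ may be replaced here by its explicit upper bound $\lambda(\theta_1,b_1)$.

The constant $64$ cannot be lowered. For the self-dual family in four dimensions one has $E_0=\sqrt{\sigma+2\rho}$, $\frac12\tr W=\sqrt{\sigma+2(1-s)}$ and $\|[\Theta,B]\|_2^2=16\,\theta^2b^2\sin^2\varphi$. As $\theta,b\to0$, the difference $E_0-\frac12\tr W$ is asymptotic to $\frac14\theta^2b^2\sin^2\varphi$, while $\Omega_N\to1$.

For $\theta_1b_1<1$ the estimate extends to the free energy ${\cal F}=-T\ln Z$. Indeed $\frac12\tr W\ge E_0^\pa$ by (\ref{total}), and (\ref{concave}) applies to the thermal part $T\ln(1-e^{-\Omega/T})$. Therefore
\begin{equation}
{\cal F}(T)-{\cal F}^\pa(T)\ \ge\ E_0-E_0^\pa\ \ge\ \frac{\|[\Theta,B]\|_2^2}{64\,\Omega_N^5}.
\end{equation}
In this phase, saturation of the upper bound in (\ref{Z}) at a single temperature forces $\Theta$ and $B$ to commute.

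Inequalities for partial sums of normal frequencies are known in the theory of symplectic eigenvalues \cite{bj,jainmishra}. They concern sums and means of positive quadratic Hamiltonians at fixed commutation relations. In (\ref{major}) the Hamiltonian is fixed and the commutation relations vary, and the bounds are nonlinear in the eigenvalues. As $T\to\infty$, (\ref{Z}) reduces to bounds on $\det(1+B\Theta)$, similar in kind to Fiedler's bounds for the determinant of a sum \cite{fiedler}.

To summarize, the isotropic representation of \cite{ss2} rests on the relations (\ref{cliff}). Without tuning of the mass it extends to copies of the plane and to the quaternionic family, and to nothing else. In the new family the magnetic field is $\Theta+g^{-1}Bg$. For all other $\Theta$ and $B$ the planar solution survives in the form of the sharp bounds (\ref{major}) and (\ref{Z}). The two phases of the planar model persist in every even dimension, with the critical point widened to a band. In odd dimensions only the phase $\theta_1b_1<1$ is free of zero modes for all orientations.

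Our classification concerns the form (\ref{iso}). The description by an isotropic trap with minimal coupling, studied in \cite{djm}, agrees with it when $F^2$ is a multiple of the identity, as in (\ref{minimal}). In general it is a different requirement, which we have not classified. We have also not determined the minimum of $E_0$ inside the critical band, nor whether (\ref{Z}) extends to anharmonic central potentials.

\end{document}
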